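\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Short proofs of persistence and local extinction]{Short proofs of persistence and local extinction for superprocesses in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
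Let $X$ be a super-Brownian motion on $\R^d$, started from Lebesgue measure $m$, in a Gaussian environment that is white in time and has spatial covariance $\cC(x,y)\le g(x-y)$. Chen, Ren and Zhao proved that if $d\ge3$ and $\|(-\Delta)^{-1}g\|_\infty<(d-2)/(d2^{d-1})$, then the law of $X_t$ converges to a non-trivial invariant distribution with mean $m$. We give a short proof, which requires only $\|(-\Delta)^{-1}g\|_\infty<1$. It rests on Jensen's inequality and one application of the It\^o isometry to the log-Laplace equation. We also derive their local extinction theorem directly from the martingale problem, assuming only that $\cC$ is large near the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The main one is to give a short proof of the persistence theorem of Chen, Ren and Zhao \cite[Theorem 1.3]{CRZ}, which settled a conjecture of Mytnik and Xiong \cite{MX}. The other is to do the same for their theorem on local extinction \cite[Theorem 1.5]{CRZ}. Both proofs work under weaker hypotheses than the original ones.

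We first recall the model. Mytnik \cite{Myt} considered branching Brownian particles whose offspring law is perturbed by a centered random field, drawn afresh in each generation. Let $\cC(x,y)$ be the covariance of this field. As in \cite{CRZ}, it is assumed bounded throughout. The high-density limit $X$ is called super-Brownian motion in random environment (SBMRE). It solves the following martingale problem: for $f\in C_b^2(\R^d)$,
\begin{equation}\label{MP}\tag{\textbf{MP}}
\begin{aligned}
&M^f_t:=\ip f{X_t}-\ip f\mu-\frac12\int_0^t\ip{\Delta f}{X_s}\,\dd s\quad\text{is a continuous martingale,}\\
&\langle M^f\rangle_t=\int_0^t\Big(\ip{f^2}{X_s}+\iint\cC(x,y)f(x)f(y)X_s(\dd x)X_s(\dd y)\Big)\dd s,
\end{aligned}
\end{equation}
where $\mu=X_0$. In the limit the environment is a centered Gaussian field $W$ with $\bE[W(s,x)W(t,y)]=(s\wedge t)\,\cC(x,y)$. We write $p_t$ and $P_t$ for the Brownian transition density and semigroup.

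We take three published facts about the model as our starting point. They concern finite initial measures only, and they are also the starting point of \cite{CRZ}.

\begin{enumerate}
\item[(F1)] \cite[Theorem 3.1]{Myt}. For every finite measure $\mu$, \eqref{MP} has a continuous finite-measure-valued solution. Its law $\bP_\mu$ is unique, and it is a Markov process.

\item[(F2)] \cite[Corollary 2.4 and Theorem 2.15]{MX}. For $f\in C_c^+(\R^d)$, the log-Laplace equation
\begin{equation}\label{spde}
u_t(x)=P_tf(x)-\frac12\int_0^tP_{t-s}(u_s^2)(x)\,\dd s+\int_0^t\!\!\int p_{t-s}(x-y)u_s(y)\,W(\dd s,y)\,\dd y
\end{equation}
has a nonnegative solution, in the usual sense in which the last term is a square-integrable It\^o integral. For every finite $\mu$,
\begin{equation}\label{laplace}
\bE_\mu\,\e^{-\ip f{X_t}}=\bE\,\e^{-\ip{u_t}\mu}.
\end{equation}
This is the conditional Laplace formula of \cite{MX}, averaged over the environment.

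\item[(F3)] \cite[Section 2 and Lemma 4.1]{MX}. Solutions with finite initial measures can be run in a common environment, independently given that environment. A finite sum of such solutions again solves \eqref{MP}.
\end{enumerate}

For $\rho>0$, let $\phi_\rho(x):=(1+|x|^2)^{-\rho/2}$, and let $\cM_\rho$ be the set of measures $\mu$ on $\R^d$ with $\ip{\phi_\rho}\mu<\infty$. Convergence in $\cM_\rho$ means weak convergence of the finite measures $\phi_\rho\mu$. Lebesgue measure $m$ belongs to $\cM_\rho$ when $\rho>d$. To start SBMRE from $\mu\in\cM_\rho$, one cuts $\mu$ into dyadic shells, runs the pieces as in (F3), and adds them. Thus
\begin{equation}\label{construction}
X_t^{(n)}\uparrow X_t\quad\text{for all }t\ge0,\qquad\text{where $X^{(n)}$ solves \eqref{MP} with }X_0^{(n)}=\mu|_{\{|x|<2^n\}}.
\end{equation}
We again write $\bP_\mu$ for the law of $X$. This is the process studied in \cite{CRZ}. It is also shown there that the martingale problem has no other solution, a fact we do not need.

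Mytnik and Xiong \cite{MX} showed that, under $\bP_m$, the mass of each compact set tends to zero in probability if $\cC(x,y)\ge c(1\wedge|x-y|^{-\alpha})$ with $0\le\alpha\le2$. Their Conjecture 1.4 predicted a non-trivial limit when $d\ge3$ and $\cC(x,y)\le\eps(1\wedge|x-y|^{-\alpha})$ with $\alpha>2$ and $\eps$ small. Chen, Ren and Zhao \cite{CRZ} proved this. Fan, Hong and Xiong \cite{FHX} obtained limit theorems for the occupation measure in the same regime.

More recently, Hong, Xiong and Xu \cite{HXX} treated the kernels $a(1+|x-y|^2)^{-\alpha/2}$ with $\alpha>2$ and $d\ge3$. They proved that a single critical value of $a$ separates persistence from local extinction, and that it is the weak disorder threshold of a Brownian polymer. For these kernels their result is sharper than ours. Their persistence argument uses translation invariance and a Gaussian lower bound on the kernel, neither of which is assumed in \cite[Theorem 1.3]{CRZ} or here.

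\subsection{Main results}

For $d\ge3$, the Green operator of $\Delta$ is
\[
Gh(x):=\int_0^\infty P_{2t}h(x)\,\dd t=\frac{\Gamma(d/2-1)}{4\pi^{d/2}}\int|x-y|^{2-d}h(y)\,\dd y .
\]

\begin{theorem}\label{thm:1}
Let $\rho>d\ge3$. Suppose that, for some Borel function $g\ge0$,
\begin{equation}\label{Hg}\tag{$\mathbf H_g$}
\cC(x,y)\le g(x-y)\quad\text{for all }x,y,\qquad\text{and}\qquad\kappa:=\sup_xGg(x)<1 .
\end{equation}
Then, as $t\to\infty$, the law of $X_t$ under $\bP_m$ converges weakly to a probability measure $\pi^m$ on $\cM_\rho$. The measure $\pi^m$ is invariant for $X$, is not a point mass, and satisfies $\int\mu\,\pi^m(\dd\mu)=m$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item In \cite[Theorem 1.3]{CRZ} it is assumed that $g$ is bounded and
\[
\sup_x\int|x-y|^{2-d}g(y)\,\dd y<\frac{8(d-2)\pi^{d/2}}{d2^d\,\Gamma(d/2-1)},\qquad\text{that is,}\qquad\kappa<\frac{d-2}{d\,2^{d-1}}.
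\]
So Theorem \ref{thm:1} contains that theorem. For $d=3$ the bound on $\kappa$ improves from $1/12$ to $1$.
\item If $g(x)=\eps(1\wedge|x|^{-\alpha})$ with $\alpha>2$, then $\kappa=Gg(0)=\frac{\eps}{d-2}\big(\frac12+\frac1{\alpha-2}\big)$. Hence \cite[Conjecture 1.4]{MX} holds for all $\eps<2(d-2)(\alpha-2)/\alpha$.
\end{enumerate}
\end{remark}

The second theorem concerns strong environments.

\begin{theorem}\label{thm:2}
For $d\ge1$ and $r>0$ there is a constant $b_0=b_0(d,r)>0$ with the following property. Suppose that, for some $b>b_0$,
\begin{equation}\label{Hb}\tag{$\mathbf H_b$}
\cC(x,y)\ge b\quad\text{whenever }|x-y|\le r.
\end{equation}
Then for every $\rho>0$, $\mu\in\cM_\rho$ and compact $K\subset\R^d$ there is $C<\infty$ such that
\[
\bP_\mu\big(X_s(K)>0\text{ for some }s\ge t\big)\le C\e^{-(b-b_0)t/8},\qquad t\ge0.
\]
In particular, almost surely there is $T_K<\infty$ such that $X_t(K)=0$ for all $t\ge T_K$.
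\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{CRZ} the last assertion is proved for $\cC(x,y)=a\Theta(x-y)$, where $\Theta\in C^\beta$ with $\beta>1$, $\Theta(0)=1$, and $a\ge N_0(d,\Theta)$. To recover it, choose $r$ so that $\Theta(x)\ge1/2$ for $|x|\le r$, and take $b=a/2$ and $N_0=2b_0+1$.
\end{remark}

\subsection{Strategy of the proofs}

The proofs of persistence in \cite{CRZ} and \cite{HXX} compare $u$ with the parabolic Anderson model, take the almost sure limit of the total mass of $u_t$, and linearize that limit in the initial datum. In \cite{CRZ} this involves the equation for the derivative of $u$, Feynman--Kac formulas, conditioned Brownian motion and the $3G$ inequality. Invariance is then deduced from weighted supremum bounds, obtained with the Garsia--Rodemich--Rumsey inequality.

We use none of these steps. Theorem \ref{thm:1} comes from three observations about $L_t(f):=\bE_m\e^{-\ip f{X_t}}$.
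\begin{enumerate}[(1)]
\item Since $X_t$ has mean $m$, Jensen's inequality makes $L_t(f)$ nondecreasing in $t$. This gives convergence.
\item For the same reason, $L_t$ is $1$-Lipschitz for the $L^1$ norm. This gives invariance, with no regularity of $u$ beyond integrability.
\item Dropping the negative term in \eqref{spde} gives the closed inequality $Q\le Gq_0+G(gQ)$, where $q_0$ is the autocorrelation of $f$ and $Q$ is the expected autocorrelation of $u$, integrated over time. It follows that $L_t(\lambda f)=1-\lambda\ip fm+O(\lambda^2)$ uniformly in $t$, so the limit has mean $m$.
\end{enumerate}
The general ideas are classical. Persistence through second moments goes back to Dawson \cite{Daw} and Dawson and Salehi \cite{DS}, and second moments of SBMRE are used in \cite{CRZ,FHX}. Convergence from a constant initial state by duality and convexity is familiar from linear particle systems \cite[Chapter IX]{Lig}. The geometric series in Lemma \ref{lem:moments} is the one behind Khas'minskii's lemma \cite{Kha}. The saving comes from applying these ideas directly to \eqref{spde} and \eqref{laplace}.

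For Theorem \ref{thm:2}, we apply It\^o's formula to the square roots of local masses of $X$ and find that they decay exponentially. This replaces the Lyapunov exponent bound, the large deviation estimate and the chaining argument used in \cite{CRZ}. An explicit supersolution then shows that a small population is unlikely to reach $K$. Exponential decay under strong noise, and the use of fractional moments to prove it, are well known on lattices; see \cite[Chapter IX]{Lig} and \cite{Shi,CCKK}. Fractional moments of the polymer appear in \cite{HXX}. The supersolution is of the Keller--Osserman type used for super-Brownian motion in \cite{Isc,DIP}, and comparison with the noiseless equation already occurs in \cite{MX,CRZ}.

\smallskip

Section \ref{sec:moments} contains the estimate behind observation (3). Theorem \ref{thm:1} is proved in Section \ref{sec:persistence}. Section \ref{sec:extinction}, which is independent of these two sections, proves Theorem \ref{thm:2}. We use the following notation.
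\begin{itemize}
\item Space integrals are over $\R^d$. We write $m(h):=\int h\,\dd x$ and $(h,k):=m(hk)$.
\item $C_c^+(\R^d)$ is the set of nonnegative continuous functions with compact support, and $B_r(z)$ is the open ball of radius $r$ about $z$.
\item $\bE_\mu$ is expectation for $X$, and $\bE$ is expectation for $u$. When both occur in a formula, $X$ and $u$ are independent.
\item $C$ is a finite constant that may vary between occurrences.
\end{itemize}

\section{Moment estimates for the log-Laplace equation}\label{sec:moments}

Fix $f\in C_c^+(\R^d)$ and let $u$ be as in (F2). Taking expectations in \eqref{spde} and integrating in $x$ gives
\begin{equation}\label{mass}
\bE\,m(u_t)+\frac12\int_0^t\bE\,m(u_s^2)\,\dd s=m(f).
\end{equation}
The next lemma is the only place where \eqref{Hg} is used.

\begin{lemma}\label{lem:moments}
Let $d\ge3$ and assume \eqref{Hg}. Then for all $t\ge0$,
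\[
\bE\,m(u_t)\ge m(f)-\frac{(f,Gf)}{2(1-\kappa)}\qquad\text{and}\qquad\bE\big[m(u_t)^2\big]\le\frac{m(f)^2}{1-\kappa}.
\]
\end{lemma}

\begin{proof}
Set
\[
q_t(z):=\int\bE[u_t(y+z)u_t(y)]\,\dd y,\qquad Q(z):=\int_0^\infty q_t(z)\,\dd t .
\]
Then $m(q_t)=\bE[m(u_t)^2]$. By the Cauchy--Schwarz inequality and \eqref{mass},
\begin{equation}\label{apriori}
0\le Q(z)\le Q(0)\le2m(f).
\end{equation}

Let $I_t(x)$ be the stochastic integral in \eqref{spde}, so that $0\le u_t(x)\le P_tf(x)+I_t(x)$. Multiply these inequalities at two points $x,y$ and take expectations. By the It\^o isometry, \eqref{Hg} and $u\ge0$,
\begin{multline*}
\bE[u_t(x)u_t(y)]\le P_tf(x)P_tf(y)\\
+\int_0^t\!\!\iint p_{t-s}(x-x')p_{t-s}(y-y')\,g(x'-y')\,\bE[u_s(x')u_s(y')]\,\dd x'\dd y'\dd s .
\end{multline*}
All integrands from here on are nonnegative, so integrals may be taken in any order. Put $x=y+z$ and integrate in $y$. Since $\int p_t(y+z-x')p_t(y-y')\,\dd y=p_{2t}(z-(x'-y'))$, we get
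\[
q_t\le P_{2t}q_0+\int_0^tP_{2(t-s)}(gq_s)\,\dd s .
\]
Integrating this over time, and separately over space, gives
\begin{equation}\label{key}
Q\le Gq_0+G(gQ)\qquad\text{and}\qquad\bE\big[m(u_t)^2\big]\le m(f)^2+(g,Q).
\end{equation}

Evaluate the first inequality at $0$. Since $Gq_0(0)=(f,Gf)$, \eqref{apriori} gives $Q(0)\le(f,Gf)+\kappa Q(0)$ with $Q(0)<\infty$. Hence $Q(0)\le(f,Gf)/(1-\kappa)$, and the first claim follows from \eqref{mass}.

For the second claim, write $Sh:=G(gh)$. By \eqref{apriori}, $S^nQ\le\kappa^nQ(0)\to0$, so iterating the first inequality in \eqref{key} yields $Q\le\sum_{n\ge0}S^nGq_0$. By the symmetry of $G$, for $h\ge0$,
\[
(g,Sh)=(Gg,gh)\le\kappa\,(g,h),\qquad(g,Gq_0)=(Gg,q_0)\le\kappa\,m(f)^2 .
\]
Therefore $(g,Q)\le\sum_{n\ge0}\kappa^{n+1}m(f)^2$. Inserting this in \eqref{key} finishes the proof.
\end{proof}

\section{Persistence in weak environments}\label{sec:persistence}

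\subsection{Infinite initial measures}

For $\mu\in\cM_\rho$ and $s,t\ge0$ we have
\begin{align}
\bE_\mu\ip h{X_t}&=\ip{P_th}\mu&&\text{for Borel }h\ge0,\label{mean}\\
\bE_\mu\,\e^{-\ip f{X_{t+s}}}&=\bE\,\bE_\mu\,\e^{-\ip{u_s}{X_t}}&&\text{for }f=u_0\in C_c^+(\R^d).\label{dual}
\end{align}
Indeed, let $\mu$ be finite. Taking expectations in \eqref{MP} shows that the mean measure of $X_t$ solves the heat equation, which gives \eqref{mean}. The Markov property at time $t$ and \eqref{laplace} give \eqref{dual}. Both identities pass to the monotone limit \eqref{construction}.

Since $\phi_\rho(x+y)\le2^{\rho/2}\phi_\rho(x)/\phi_\rho(y)$, we have $P_t\phi_\rho\le C(t)\phi_\rho$. So \eqref{mean} also shows that $X_t\in\cM_\rho$ almost surely.

\subsection{Proof of Theorem \ref{thm:1}}

For Borel $h\ge0$, let $L_t(h):=\bE_m\e^{-\ip h{X_t}}$. By \eqref{mean}, $X_t$ has mean $m$ under $\bP_m$. By \eqref{dual}, for $f\in C_c^+(\R^d)$,
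\begin{equation}\label{flow}
L_{t+s}(f)=\bE\,L_t(u_s),\qquad\text{and in particular}\qquad L_s(f)=\bE\,\e^{-m(u_s)}.
\end{equation}

The following lemma holds in every dimension and does not require \eqref{Hg}. The existence of the limit and the bound on its mean were obtained in \cite[Lemma 4.4]{CRZ}, using martingale convergence.

\begin{lemma}\label{lem:limit}
Let $\rho>d$. For $f\in C_c^+(\R^d)$, $L_t(f)$ is nondecreasing in $t$. The law of $X_t$ under $\bP_m$ converges weakly to an invariant probability measure $\pi^m$ on $\cM_\rho$, whose mean is at most $m$.
\end{lemma}

\begin{proof}
\emph{Convergence.} Jensen's inequality gives $L_t(h)\ge\e^{-m(h)}$ for all Borel $h\ge0$. So, by \eqref{flow},
\[
L_{t+s}(f)=\bE\,L_t(u_s)\ge\bE\,\e^{-m(u_s)}=L_s(f).
\]
Fix $\rho'\in(d,\rho)$. The ratio $\phi_{\rho'}/\phi_\rho$ is at least $1$ and tends to infinity with $|x|$, so by Prohorov's theorem $\{\mu:\ip{\phi_{\rho'}}\mu\le N\}$ is compact in $\cM_\rho$. The probability that $X_t$ lies outside this set is at most $m(\phi_{\rho'})/N$. Thus the laws of the $X_t$ are tight. All their limit points as $t\to\infty$ have Laplace functional $\sup_tL_t$ on $C_c^+(\R^d)$, and hence coincide. Call the limit $\pi^m$. By Fatou's lemma its mean is at most $m$.

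\emph{Invariance.} Put $L_\infty(h):=\int\e^{-\ip h\mu}\pi^m(\dd\mu)$. The bounds on the means give, for integrable Borel $h,k\ge0$,
\[
|L_t(h)-L_t(k)|\le m(|h-k|),\qquad0\le t\le\infty .
\]
By density, the convergence $L_t(h)\to L_\infty(h)$ therefore extends from $C_c^+(\R^d)$ to all integrable $h\ge0$. By \eqref{mass}, it holds for $h=u_s$ almost surely. Let $t\to\infty$ in \eqref{flow}, using bounded convergence, and then apply Fubini's theorem and \eqref{dual} with $t=0$:
\[
L_\infty(f)=\bE\,L_\infty(u_s)=\int\bE_\mu\,\e^{-\ip f{X_s}}\,\pi^m(\dd\mu).
\]
This holds for all $f\in C_c^+(\R^d)$ and $s\ge0$, so $\pi^m$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:limit}, it remains to show that the mean of $\pi^m$ is at least $m$ and that $\pi^m\ne\delta_m$. Let $f\in C_c^+(\R^d)$, and note that $(f,Gf)<\infty$. Apply \eqref{flow} and Lemma \ref{lem:moments} to $\lambda f$, where $\lambda>0$. Since $\e^{-y}\le1-y+y^2/2$ for $y\ge0$,
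\[
L_t(\lambda f)\le1-\lambda m(f)+\lambda^2\,\frac{(f,Gf)+m(f)^2}{2(1-\kappa)}
\]
for all $t<\infty$, and hence for $t=\infty$. Since $y\ge(1-\e^{-\lambda y})/\lambda$, it follows that
\[
\int\ip f\mu\,\pi^m(\dd\mu)\ge\limsup_{\lambda\downarrow0}\frac{1-L_\infty(\lambda f)}\lambda\ge m(f).
\]

Finally, let $f\ne0$. Then $\bE\,m(u_1)<m(f)$, for otherwise \eqref{mass} would give both $\bE\,m(u_s^2)=0$ and $\bE\,m(u_s)=m(f)>0$ for almost every $s\le1$. Hence
\[
L_\infty(f)\ge L_1(f)\ge\e^{-\bE\,m(u_1)}>\e^{-m(f)},
\]
and $\pi^m\ne\delta_m$.
\end{proof}

\section{Local extinction in strong environments}\label{sec:extinction}

Fix $r>0$ and a smooth function $0\le\chi\le1$ that equals $1$ on $B_{r/4}(0)$ and is supported in $B_{r/2}(0)$. Let $\Lambda:=\frac r{4\sqrt d}\mathbb Z^d$, so that the balls $B_{r/4}(z)$, $z\in\Lambda$, cover $\R^d$. For $z,z'\in\Lambda$, write $z\sim z'$ if $|z-z'|\le r$. Define
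\[
\psi_z:=\chi(\cdot-z)^4,\qquad w(x):=\e^{-\sqrt{1+|x|^2}},\qquad V(\mu):=\sum_{z\in\Lambda}w(z)\ip{\psi_z}\mu^{1/2}.
\]
The functional $V$ is increasing in $\mu$. It is finite on each $\cM_\rho$, because there $\ip{\psi_z}\mu$ grows at most polynomially in $z$.

We have $\Delta\chi^4=\chi^2(12|\nabla\chi|^2+4\chi\Delta\chi)$ and $w(x)\le\e^{|x-y|}w(y)$. So there are positive constants $c_1,c_2$, depending only on $d$ and $r$, such that
\begin{equation}\label{constants}
\Delta\psi_z\le c_1\psi_z^{1/2},\qquad\sum_{z:\,z\sim z'}w(z)\le c_2\,w(z').
\end{equation}
We take $b_0:=2c_1c_2$.

\begin{lemma}\label{lem:decay}
Assume \eqref{Hb} and put $\gamma:=(b-b_0)/8$. For every finite $\mu$ and $t\ge0$,
\[
\bE_\mu V(X_t)\le\e^{-\gamma t}V(\mu).
\]
\end{lemma}

\begin{proof}
Let $Y^z_t:=\ip{\psi_z}{X_t}$. By \eqref{constants}, the Cauchy--Schwarz inequality and the bound $\one_{B_{r/2}(z)}\le\sum_{z'\sim z}\psi_{z'}$,
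\[
\ip{\Delta\psi_z}{X_t}\le c_1(Y^z_t)^{1/2}X_t(B_{r/2}(z))^{1/2}\le c_1(Y^z_t)^{1/2}\sum_{z'\sim z}(Y^{z'}_t)^{1/2}.
\]
The support of $\psi_z$ has diameter at most $r$, so \eqref{MP} and \eqref{Hb} give
\[
b\,(Y^z_t)^2\le\frac{\dd}{\dd t}\langle M^{\psi_z}\rangle_t\le Y^z_t+\|\cC\|_\infty(Y^z_t)^2 .
\]
Let $\eps>0$. By It\^o's formula, the drift of $(Y^z_t+\eps)^{1/2}$ is at most
\[
\frac{c_1}4\sum_{z'\sim z}(Y^{z'}_t)^{1/2}-\frac b8\,\frac{(Y^z_t)^2}{(Y^z_t+\eps)^{3/2}} .
\]
Its local martingale part is a martingale, since its bracket grows at rate at most $1+\|\cC\|_\infty Y^z_t$ and $\bE_\mu Y^z_t\le\mu(\R^d)$. Now apply the product rule to $\e^{\gamma t}(Y^z_t+\eps)^{1/2}$, take expectations, and let $\eps\downarrow0$. With $y_z(t):=\bE_\mu[(Y^z_t)^{1/2}]$, we obtain
\[
\e^{\gamma t}y_z(t)\le y_z(0)+\int_0^t\e^{\gamma s}\Big(\frac{c_1}4\sum_{z'\sim z}y_{z'}(s)-\frac{b_0}8\,y_z(s)\Big)\dd s .
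\]
Multiply by $w(z)$ and sum over $z$. The sums converge absolutely, as $y_z\le\mu(\R^d)^{1/2}$. By \eqref{constants} and the choice of $b_0$, the summed integrand is nonpositive.
\end{proof}

The second lemma holds for any covariance $\cC$.

\begin{lemma}\label{lem:hit}
For each compact $K$ there is $C=C(d,r,K)$ such that, for every finite $\mu$,
\[
\bP_\mu\big(X_t(K)>0\text{ for some }t\in[1,2]\big)\le CV(\mu).
\]
\end{lemma}

\begin{proof}
Choose a closed ball $B$ and a smooth function $\eta:[0,2]\times\R^d\to[0,1]$ that vanishes on $[1,2]\times K$ and equals $1$ when $t=0$ or $x\notin B$. Choose $c>0$ with $\frac12\Delta(w^2)\le cw^2$. For $A>0$ and $\eps\in(0,1)$, set
\[
U_t(x):=\frac{A\,\e^{c(2-t)}w(x)^2}{(\eta(t,x)+\eps)^2}.
\]
In $(\partial_t+\frac12\Delta)U$, the terms with no derivative of $\eta$ have a nonpositive sum, by the choice of $c$. The other terms vanish off $B$, and their sum is at most $CA(\eta+\eps)^{-4}$, with $C$ independent of $A$ and $\eps$. On $B$ we also have $U^2\ge A^2(\min_Bw)^4(\eta+\eps)^{-4}$. Hence we can fix $A$, independent of $\eps$, such that
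\[
(\partial_t+\tfrac12\Delta)U\le\tfrac12U^2\quad\text{on }[0,2]\times\R^d.
\]

The function $U$ is smooth and bounded, with bounded derivatives, so it may be used as a time-dependent test function in \eqref{MP}. By It\^o's formula, $Z_t:=\e^{-\ip{U_t}{X_t}}$ has drift
\[
Z_t\Big(\big\langle\tfrac12U_t^2-(\partial_t+\tfrac12\Delta)U_t,\,X_t\big\rangle+\frac12\iint\cC(x,y)U_t(x)U_t(y)X_t(\dd x)X_t(\dd y)\Big).
\]
The double integral is nonnegative because $\cC$ is a covariance. Thus $1-Z$ is a continuous supermartingale with values in $[0,1]$, and the maximal inequality gives
\[
\bP_\mu\Big(\sup_{t\le2}\ip{U_t}{X_t}\ge1\Big)\le\frac{1-Z_0}{1-\e^{-1}}\le2A\e^{2c}\ip{w^2}\mu .
\]
If $X_t(K)>0$ for some $t\in[1,2]$, then $\ip{U_t}{X_t}\uparrow\infty$ as $\eps\downarrow0$ for that $t$. So the probability $p$ in the lemma satisfies $p\le C\ip{w^2}\mu$. Since $w^2\le C\sum_zw(z)^2\psi_z$, we have $\ip{w^2}\mu\le CV(\mu)^2$. Therefore $p\le\sqrt p\le CV(\mu)$.
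\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
First let $\mu$ be finite. The Markov property at the times $t+k$ and Lemmas \ref{lem:decay} and \ref{lem:hit} give
\[
\bP_\mu\big(X_s(K)>0\text{ for some }s\ge t+1\big)\le C\sum_{k\ge0}\bE_\mu V(X_{t+k})\le\frac{C\,V(\mu)}{1-\e^{-\gamma}}\,\e^{-\gamma t}.
\]
Now let $\mu\in\cM_\rho$. By \eqref{construction}, the event on the left is the increasing union of the same events for the processes $X^{(n)}$. Since $V(X_0^{(n)})\le V(\mu)<\infty$, the final bound holds for $\mu$ too. This proves the estimate in the theorem, and letting $t\to\infty$ gives the existence of $T_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCKK} L. Chen, M. Cranston, D. Khoshnevisan and K. Kim, Dissipation and high disorder. \emph{Ann. Probab.} \textbf{45} (2017), 82--99.

\bibitem{CRZ} Z.-Q. Chen, Y.-X. Ren and G. Zhao, Persistence and local extinction for superprocesses in random environments. arXiv:2604.20094 (2026).

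\bibitem{Daw} D. A. Dawson, The critical measure diffusion process. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{40} (1977), 125--145.

\bibitem{DIP} D. A. Dawson, I. Iscoe and E. A. Perkins, Super-Brownian motion: path properties and hitting probabilities. \emph{Probab. Theory Related Fields} \textbf{83} (1989), 135--205.

\bibitem{DS} D. A. Dawson and H. Salehi, Spatially homogeneous random evolutions. \emph{J. Multivariate Anal.} \textbf{10} (1980), 141--180.

\bibitem{FHX} Z. Fan, J. Hong and J. Xiong, Some quenched and annealed limit theorems of superprocesses in random environments. arXiv:2406.06905 (2024).

\bibitem{HXX} J. Hong, J. Xiong and W. Xu, A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845 (2026).

\bibitem{Isc} I. Iscoe, On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} \textbf{16} (1988), 200--221.

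\bibitem{Kha} R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} \textbf{4} (1959), 309--318.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}. Springer, New York, 1985.

\bibitem{Myt} L. Mytnik, Superprocesses in random environments. \emph{Ann. Probab.} \textbf{24} (1996), 1953--1978.

\bibitem{MX} L. Mytnik and J. Xiong, Local extinction for superprocesses in random environments. \emph{Electron. J. Probab.} \textbf{12} (2007), 1349--1378.

\bibitem{Shi} T. Shiga, Ergodic theorems and exponential decay of sample paths for certain interacting diffusion systems. \emph{Osaka J. Math.} \textbf{29} (1992), 789--807.

\end{thebibliography}

\end{document}
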